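\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{\bf Leafwise Holomorphic Functions in Codimension Two\\ and on Projective Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\em Mathematics Subject Classification}: Primary 37C85; Secondary 32V10, 57R30.}
\footnotetext{{\em Key words and phrases}: foliations by complex manifolds, Liouville property, flat bundles.}

\begin{abstract}
Feres and Zeghib showed that a continuous leafwise holomorphic function on a compact foliated manifold is constant on leaves in codimension one, and need not be in codimension three. We show that constancy already fails in codimension two, and we determine all leaf dimensions and codimensions in which there are smooth, or real analytic, counterexamples. We also extend their constancy theorem for generic flat projective bundles to all flat projective bundles.
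\end{abstract}

\section{Introduction and Statement of Results}

Let $\F$ be a foliation of a compact connected manifold $M$ by complex manifolds, the complex structure varying continuously on $M$. Following Feres and Zeghib \cite{fz1}, we call $\F$ {\em holomorphically plain} if every leafwise holomorphic function on $M$ is constant on each leaf. Such functions are always assumed continuous, and codimension means real codimension.

Three theorems of \cite{fz1} are our starting point. Foliations of codimension one are plain; for Levi-flat CR manifolds this had been proved by Inaba \cite{inaba}. There is a real analytic foliation of codimension three by Riemann surfaces that carries a real analytic leafwise holomorphic function which is not leafwise constant. Finally, over a compact Riemann surface, the flat $\C P^{n-1}$-bundles given by a Zariski open dense set of representations are plain.

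The later work known to us concerns leafwise {\em harmonic} functions. Codimension one is studied in \cite{ffp}. A harmonic counterexample of codimension two is given in \cite{fz2}, where it is also shown to be holomorphically plain. Here we close the gap between codimensions one and three in the holomorphic problem, and we remove the genericity assumption from the third theorem.

We use the following notation for foliated bundles. Let $S$ be a compact connected complex manifold, with universal cover $\tilde S$ and deck group $\Gamma$. An action $\rho$ of $\Gamma$ on a compact space $V$ defines $M_\rho=\Gamma\backslash(\tilde S\times V)$, with the foliation $\F_\rho$ by the images of the sets $\tilde S\times\{v\}$. A leafwise holomorphic function on $M_\rho$ is a continuous function $f(z,v)$, holomorphic in $z$, such that $f(\gamma z,\rho(\gamma)v)=f(z,v)$.

\subsection{Codimension Two}

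\begin{theor}\label{main}
Let $n,q\geq1$. Consider closed manifolds with a foliation of codimension $q$ by complex manifolds of dimension $n$, and with a leafwise holomorphic function that is not leafwise constant.
\begin{enumerate}
\item[(a)] There is an example in which the foliation, the leafwise complex structure and the function are $C^\infty$ if and only if $q\geq2$.
\item[(b)] There is an example in which all three are real analytic if and only if $q\geq 2$ and $(n,q)\neq(1,2)$.
\end{enumerate}
\end{theor}

The new content of Theorem \ref{main} is in the next three results.

\begin{theor}\label{smooth}
There are an $S^2$-bundle $M$ over the closed orientable surface of genus $15$, a $C^\infty$ foliation of $M$ transverse to the fibers, a $C^\infty$ leafwise complex structure, and a $C^\infty$ leafwise holomorphic function on $M$ that is not leafwise constant.
\end{theor}

\begin{theor}\label{inoue}
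There is a real analytic foliated bundle over an Inoue surface, with fiber the real $2$-torus, that carries a real analytic leafwise holomorphic function which is not leafwise constant.
\end{theor}

\begin{theor}\label{rigid}
Let $\F$ be a real analytic foliation of codimension two of a closed manifold by complex manifolds. If every compact leaf admits a K\"ahler metric, then every real analytic leafwise holomorphic function is leafwise constant.
\end{theor}

Theorem \ref{inoue} adapts the example of \cite{fz1}, replacing $SU(1,1)$ by the affine group of the line. Inoue surfaces were used earlier by Lin to obtain polycyclic coverings with non-constant bounded holomorphic functions \cite{lin, lz}.

Theorem \ref{smooth} needs a different construction. We let a surface group move the points of an annulus by the periods of a small holomorphic $1$-form that depends on the point. Rapid oscillation of the form, in the spirit of Nash \cite{nash}, makes the group relation hold to second order. The remaining error is absorbed by commutators on additional handles. This use of commutators is inspired by Thurston's work on foliations \cite{thurston}.

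\subsection{Projective Bundles}

In \cite{fz1}, flat projective bundles are treated under hypotheses of proximality, Zariski density or relative compactness. None of these is needed, and the base is arbitrary.

\begin{theor}\label{proj}
Let $S$ be a compact connected complex manifold, $\mathbb F=\R$ or $\C$, and $\rho:\Gamma\to PGL(n,\mathbb F)$ any homomorphism. The foliated bundle with fiber $\mathbb FP^{n-1}$ is holomorphically plain. If $\rho(\Gamma)$ is not relatively compact, every leafwise holomorphic function is constant on $M_\rho$.
\end{theor}

\subsection{Actions of Complex Lie Groups}

Over a K\"ahler base, the fiber can be arbitrary as long as the structure group is complex.

\begin{theor}\label{lie}
Let $S$ be a compact connected K\"ahler manifold and $H$ a connected complex Lie group acting continuously on a compact metrizable space $V$. For every homomorphism $\rho:\Gamma\to H$, the foliation $\F_\rho$ is holomorphically plain.
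\end{theor}

This covers, for instance, all flat bundles of complex flag manifolds with connected complex structure group. The example of \cite{fz1} shows that $H$ cannot be replaced by a real Lie group. We show in Section \ref{secinoue} that the K\"ahler hypothesis cannot be dropped.

\subsection{Remaining Questions}

In Theorem \ref{smooth} the leafwise complex structure is a small perturbation of one pulled back from the base. We do not know whether there is an example with two-dimensional fiber over a compact Riemann surface in which it is exactly the pulled-back structure. Nor do we know whether Theorem \ref{rigid} holds for functions that are only continuous.

\section{Proofs}

We often write $\gamma$ for $\rho(\gamma)$, and $[a,b]=aba^{-1}b^{-1}$. The maximum principle is used in the following form. If $\Phi$ is leafwise holomorphic on a foliated bundle with compact fiber, then $|\Phi|$ attains its maximum at some $(z_1,v_1)$, and
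\begin{equation}\label{mp}
\Phi(z,\gamma v_1)=\Phi(z_1,v_1)\qquad\text{for all } z\in\tilde S,\ \gamma\in\Gamma .
\end{equation}

\subsection{Theorem \ref{main}}

There are no examples with $q=1$, by \cite{fz1}. There are no analytic ones with $(n,q)=(1,2)$, by Theorem \ref{rigid}. Theorem \ref{smooth} gives a smooth example for $(1,2)$. Theorem \ref{inoue} and the example of \cite{fz1} give analytic ones for $(2,2)$ and $(1,3)$. The product with $\C P^1$, taken as a single leaf, raises $n$ by one. The product with a circle, foliated by points, raises $q$ by one. This gives all remaining cases.

\subsection{Theorem \ref{smooth}}

Let $Z=\C/2\pi\mathbb Z$, with coordinate $w=x+iy$, and let $A=\{|y|<1\}\subset Z$.

\paragraph{The surface.}
Take a compact Riemann surface of genus $3$ and a disc $B$ in it. Let $S$ be the double cover that is branched over $20$ points of $B$ and trivial over the complement of $B$. Then $S$ has genus $15$, and the preimage of $B$ has genus $9$. Choose standard generators of $\Gamma=\pi_1(S)$, with $\prod_{j=1}^{15}[a_j,b_j]=1$, such that $a_j$ and $b_j$ are freely homotopic into the preimage of $B$ for $j>6$.

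Let $\omega,\omega_0,\omega_1$ be a basis of the holomorphic $1$-forms pulled back from the genus $3$ surface, orthonormal for $\langle\alpha,\beta\rangle=i\int_S\alpha\wedge\bar\beta$. Their periods on $a_j,b_j$ vanish for $j>6$. For $j\in\mathbb Z$, let $\omega_j$ be $\omega_0$ or $\omega_1$ according to the parity of $j$.

Let $U$ be a union of small disjoint discs around the zeros of $\omega$, and let $U'\Subset U$ be a smaller open neighborhood of these zeros. Fix $\delta>0$ so small that $|\omega+\eta|$ has a positive lower bound on $S\setminus U'$, uniformly over holomorphic forms $\eta$ with $\|\eta\|\leq\delta$.

\paragraph{A family of forms.}
For $j\in\mathbb Z$, put $y_j=\mathrm{sgn}(j)(1-2^{-|j|})$ and $\nu_j=\mathrm{sgn}(j)4^{|j|}$. Choose smooth real functions $\chi_j$, supported in $(y_{j-1},y_{j+1})$, such that $\sum\chi_j^2=1$ on $(-1,1)$ and $|\chi_j^{(k)}|\leq C_k2^{k|j|}$. Define
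\[
\ell=\sum_j\nu_j\chi_j^2,\qquad r(y)=\exp\Big(-\frac{\delta^2}{1+\delta^2}\int_0^y\ell\Big),
\]
\[
X(w)=r(y)\Big(\omega+\delta\sum_j\chi_j(y)e^{i\nu_jx}\omega_j\Big)\qquad(w\in A),
\]
and let $X=0$ outside $A$. At each point at most two of the $\chi_j$ are non-zero, and their indices are consecutive. Hence $|X|\geq cr$ on $S\setminus U'$ for some $c>0$, and
\begin{equation}\label{flat}
\langle\partial_{\bar w}X,X\rangle=\frac i2\big(\delta^2r^2\ell+(1+\delta^2)rr'\big)=0 .
\end{equation}
The function $\ell$ has the sign of $y$, and for $|y|\geq1/2$ its modulus is comparable to $(1-|y|)^{-2}$. So $r\leq1$, and every power of $(1-|y|)^{-1}$ is $O(r^{-\theta})$ for every $\theta>0$.

\paragraph{Orders of magnitude.}
Let $\varepsilon>0$ be a small parameter and $s=\varepsilon r$. All constants below are independent of $\varepsilon$. A function on $A$, depending on $\varepsilon$, has {\em order $a$} if, for every $a'<a$, the function and each of its derivatives is bounded by a constant times $s^{a'}$. The constant may depend on $a'$ and on the derivative. Orders add under products and are preserved by differentiation. A function of positive order extends by zero to a smooth function on $Z$. The coefficients of $\varepsilon X$ have order $1$.

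A map $\id+\varphi$ has order $a>0$ if $\varphi$ does. For small $\varepsilon$ it is a diffeomorphism of $Z$ equal to the identity outside $A$. For fixed $\theta>0$, the function $s$ varies by a bounded factor on the disc of radius $s(w)^\theta$ about $w$, since $|\nabla\log s|\leq C(1-|y|)^{-2}$. It follows that maps of order $a$ are closed under composition and inversion, and that composing with them preserves orders. Moreover, if $\psi$ has order $b$, Taylor's formula shows that
\begin{equation}\label{taylor}
\psi\circ(\id+\varphi)-\psi-D\psi\cdot\varphi\quad\text{has order } 2a+b .
\end{equation}

Call a smooth function on $Z$ {\em negligible} if it vanishes outside $A$, is bounded by $Cs^{9/8}$ on $A$, and has order $9/8$ outside some compact subset of $A$ independent of $\varepsilon$. No bound on derivatives is required inside that compact set. A diffeomorphism $\id+\varphi$ is negligible if $\varphi$ is.

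We need the following theorem of Burago, Ivanov and Polterovich \cite{bip} and Tsuboi \cite{tsuboi}, which rests on Thurston's perfectness theorem \cite{thurston}: {\em in the identity component of the group of compactly supported $C^\infty$ diffeomorphisms of $\R^2$, every element is a product of two commutators.}

\begin{lem}\label{comm}
If $h$ has order $3$ and $\varepsilon$ is small, then $h$ is a product of nine commutators of negligible diffeomorphisms.
\end{lem}

\begin{pf}
We first deal with the ends of $A$, using an infinite product of conjugates as in \cite{mather}. On $\{1/2\leq y<1\}$ put $t=s^{-4/3}$ and $\tau=\log t$. All derivatives of $\tau$ with respect to $y$, and of $y$ with respect to $\tau$, are bounded by powers of $(1-y)^{-1}$. So orders of functions and of maps may be computed in the coordinates $(x,\tau)$. In particular, $T(x,t)=(x,t+1)$ has order $4/3$.

Write $h(x,t)=(x+\varphi,t+\psi)$. Then $\varphi$ has order $3$ and $\psi$ has order $5/3$. That is, for $0<\theta<1/4$,
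\[
|\partial_x^i\partial_t^j\varphi|\leq Ct^{-9/4+\theta-j},\qquad
|\partial_x^i\partial_t^j\psi|\leq Ct^{-5/4+\theta-j}.
\]
For $n\geq0$, the conjugate $h_n=T^{-n}hT^n$ is
\[
(x,t)\mapsto\big(x+\varphi(x,t+n),\ t+\psi(x,t+n)\big).
\]
On $\{t\geq t_1\}$, in the coordinates $(x,\tau)$, its $C^k$ distance from the identity is at most $C_kt_1^{-1}(t_1+n)^{-5/4+\theta}$. The sum of these distances is at most $C_kt_1^{-5/4+\theta}$.

Let $G_n=h_n\cdots h_1h_0$. By the case $k=0$, the maps $G_n$ send $\{t\geq2t_1\}$ into $\{t\geq t_1\}$ when $\varepsilon$ is small. Differentiate $G_{n+1}=G_n+(h_{n+1}-\id)\circ G_n$. Gronwall's inequality and induction on $k$ bound the derivatives of $G_n$ uniformly in $n$. Consequently
\[
\|G_{n+1}-G_n\|_{C^k}\leq C_k\|h_{n+1}-\id\|_{C^k},
\]
the left side being taken on $\{t\geq2t_1\}$ and the right side on $\{t\geq t_1\}$. So $G_n$ converges smoothly on $\{y\geq3/5\}$ to a map $G$, which has order $5/3$ because $t^{-5/4}=s^{5/3}$. By construction $G=(T^{-1}GT)h$, that is, $h=[T^{-1},G^{-1}]$.

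Do the same at the other end of $A$. Multiply the displacements of $T$ and $G$ by a fixed function of $y$ that is $0$ for $|y|\leq2/3$ and $1$ for $|y|\geq3/4$. We obtain diffeomorphisms $T',G'$ of $Z$ of order $4/3$, which are therefore negligible, with
\[
h=[T'^{-1},G'^{-1}]\,h'.
\]
Here $h'=\id+\xi$ has order $4/3$ and is supported in $\{|y|\leq4/5\}$. In particular $\|\xi\|_{C^1}\leq C\varepsilon^{5/4}$.

It remains to write $h'$ as a product of eight commutators. Choose $\lambda\in[\varepsilon^{9/8}/2,\varepsilon^{9/8}]$ with $\pi/\lambda$ an integer. Consider the open squares of side $2\lambda$ centered at the points $\lambda(j+ik)$, $j,k\in\mathbb Z$. Sorted by the parities of $j$ and $k$, they form four families of disjoint squares in $Z$. Take a partition of unity $\psi_1,\dots,\psi_4$ subordinate to the unions of these families, with $|\nabla\psi_i|\leq C/\lambda$.

The maps $g_i=\id+(\psi_1+\dots+\psi_i)\xi$ are within $C\varepsilon^{1/8}$ of the identity in $C^1$, so they are diffeomorphisms. With $g_0=\id$, the map $h'$ is the product of the four maps $g_{i-1}^{-1}g_i$. Each of these is joined to the identity by the isotopy $g_{i-1}^{-1}\circ(g_{i-1}+u\psi_i\xi)$, $0\leq u\leq1$, which is compactly supported in finitely many squares of one family. Apply the quoted theorem in each square. Then $g_{i-1}^{-1}g_i$ is a product of two commutators of diffeomorphisms supported in these squares. Such diffeomorphisms move points by at most $3\lambda$ and are supported in $\{|y|\leq9/10\}$, so they are negligible.
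\end{pf}

\paragraph{The action.}
For $\gamma\in\Gamma$ let $p_\gamma(w)=\varepsilon\int_\gamma X(w)$. This function has order $1$ and is additive in $\gamma$. For $j\leq6$ put $\rho(a_j)=\id+p_{a_j}$ and $\rho(b_j)=\id+p_{b_j}$. By (\ref{taylor}), up to terms of order $3$,
\[
\prod_{j=1}^6[\rho(a_j),\rho(b_j)]-\id=\sum_{j=1}^{6}\big(Dp_{a_j}\cdot p_{b_j}-Dp_{b_j}\cdot p_{a_j}\big),
\]
where $Dp\cdot p'=p'\,\partial_wp+\bar p'\,\partial_{\bar w}p$. The periods vanish for $j>6$, so by Riemann's bilinear relations the sum equals
\[
\pm\varepsilon^2\int_S\big(\partial_wX\wedge X+\partial_{\bar w}X\wedge\bar X\big).
\]
The first term vanishes because both factors have type $(1,0)$. The second has integral zero by (\ref{flat}). So the product of the six commutators has order $3$.

Apply Lemma \ref{comm} to the inverse of this product. It gives negligible diffeomorphisms $\rho(a_j),\rho(b_j)$, $7\leq j\leq15$, for which the defining relation of $\Gamma$ holds exactly. We have obtained a smooth action $\rho$ of $\Gamma$ on $Z$, trivial outside $A$. By induction on word length,
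\begin{equation}\label{approx}
\rho(\gamma)-\id-p_\gamma\quad\text{is negligible for each }\gamma\in\Gamma .
\end{equation}
The induction uses that $F\circ\rho(\gamma)-F$ is negligible whenever $F$ has order $1$, which follows from the mean value theorem and (\ref{taylor}).

\paragraph{The function and the complex structure.}
Fix $z_0\in\tilde S$ and set
\[
P(z,w)=\exp i\Big(w-\varepsilon\int_{z_0}^zX(w)\Big).
\]
This is holomorphic in $z$. Since $\int_{z_0}^{\gamma z}=\int_{z_0}^z+\int_\gamma$, it follows from (\ref{approx}) that $P(\gamma z,\rho(\gamma)w)-P(z,w)$ is negligible for each $\gamma$, locally uniformly in $z$. By Cauchy's estimates, so are its $z$-derivatives.

Choose $\kappa\in C_c^\infty(\tilde S)$, locally constant over $U$, with $\sum_\gamma\kappa(\gamma z)=1$. Define
\[
f(z,w)=\sum_{\gamma\in\Gamma}\kappa(\gamma z)\,P(\gamma z,\rho(\gamma)w).
\]
This function is smooth and $\Gamma$-invariant. It is holomorphic in $z$ over $U$, and it equals $e^{iw}$ for $w\notin A$.

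Let $z$ range over a compact set whose translates cover $\tilde S$. Only finitely many $\gamma$ then occur in the sum, so $f-P$ is negligible, together with its derivatives in $z$ and $\bar z$. Thus $\bar\partial_zf$ and $\partial_zf+i\varepsilon PX$ are negligible. For small $\varepsilon$ it follows that, over $S\setminus U'$ and for $w\in A$,
\[
|\partial_zf|\geq c's,\qquad |\bar\partial_zf/\partial_zf|\leq Cs^{1/8}\leq1/2 .
\]
Put $\mu=\bar\partial_zf/\partial_zf$ there, and $\mu=0$ elsewhere. Then $\mu$ vanishes over $U$. Near the ends of $A$ it has order $1/8$, so it is smooth across $\partial A$.

Hence $\mu$ is a smooth $\Gamma$-invariant leafwise Beltrami differential with $|\mu|\leq1/2$. It defines a smooth complex structure along the leaves of $\Gamma\backslash(\tilde S\times Z)$, which is integrable because the leaves are surfaces. Since $\bar\partial_zf=\mu\,\partial_zf$ everywhere, $f$ is leafwise holomorphic for this structure. It is non-constant on every leaf with $w\in A$.

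Finally, compactify $Z$ to a sphere by adding two fixed points, and multiply $f$ by a compactly supported smooth function of $y$ that equals $1$ for $|y|\leq2$. This completes the proof.

\subsection{Theorem \ref{inoue}}\label{secinoue}

We recall Inoue's construction \cite{inoue}. Take a matrix in $SL(3,\mathbb Z)$ with a real eigenvalue $\alpha>1$ and a non-real eigenvalue $\beta$. Let $(\alpha_j)$ be a real eigenvector for $\alpha$ and $(\beta_j)$ an eigenvector for $\beta$. Let $\mathbb H$ be the upper half-plane. The maps
\[
(w,z)\mapsto(\alpha w,\beta z),\qquad (w,z)\mapsto(w+\alpha_j,z+\beta_j),\quad j=1,2,3,
\]
generate a group $\Gamma$ that acts freely, properly and cocompactly on $\mathbb H\times\C$. The quotient is the Inoue surface. Each element of $\Gamma$ acts on $w$ by a map $w\mapsto\lambda w+\mu$ with $\lambda>0$ and $\mu\in\R$.

Let $V$ be the quotient of $(\R^2\setminus0)\times(\R^2\setminus0)$ by
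\[
(s,t,b,c)\sim(\kappa s,\kappa t,\kappa^2\nu b,\nu c),\qquad\kappa,\nu\in\R^*.
\]
It is a trivial $\R P^1$-bundle over $\R P^1$, hence a real analytic torus. The affine group acts analytically on $V$ by
\[
(\lambda,\mu)\cdot(s,t,b,c)=(\lambda^{-1/2}s,\ t,\ b-\lambda^{-1}\mu s^2c,\ c).
\]
Define
\[
f=\frac{t^2c}{s^2cw+b+it^2c}\,.
\]
If $c\neq0$, the denominator has imaginary part $c(s^2\,\mathrm{Im}\,w+t^2)\neq0$. If $c=0$, it equals $b\neq0$. So $f$ is a well-defined real analytic function on $\mathbb H\times\C\times V$, holomorphic in $(w,z)$. It is $\Gamma$-invariant because $s^2cw+b$ and $t^2c$ are. It depends on $w$ whenever $stc\neq0$. This proves the theorem.

The same base shows that Theorem \ref{lie} needs the K\"ahler hypothesis. Let $H=\mathrm{Aff}(\C)$ act on the triples $(a,\zeta,b)$ with $a\geq0$, $|\zeta|=1$, $b\in\C$ by
\[
(\lambda,\mu)\cdot(a,\zeta,b)=(a/|\lambda|,\ \zeta|\lambda|/\lambda,\ b-a\zeta\mu/\lambda).
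\]
Let $V'$ be the one-point compactification of this space. For a non-zero $\chi\in C_c(\R)$, the function
\[
\frac{\chi(\mathrm{Im}(b/\zeta))}{aw+\mathrm{Re}(b/\zeta)+i}
\]
extends continuously by zero to $\mathbb H\times\C\times V'$. It is $\Gamma$-invariant, leafwise holomorphic and not leafwise constant.

\subsection{Theorem \ref{rigid}}

Suppose that $f$ is real analytic, leafwise holomorphic and not leafwise constant. Let $C$ be the union of the leaves on which $f$ is constant, and let $d_\F f$ be the leafwise differential.

\paragraph{A compact leaf.}
The set $C$ meets each analytic transversal in an analytic subset. This subset has empty interior, since $d_\F f$ is analytic and not identically zero. Apart from a discrete set it is therefore a smooth curve. On each arc of that curve, $f$ is constant or has isolated critical points. So there is a countable set $E\subset\C$ such that, at every point of $C\setminus f^{-1}(E)$, the set $C$ is an analytic hypersurface and $f|_C$ has rank one.

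As in \cite{fz1}, the open mapping theorem shows that the compact set $f(M)$ has interior points, so that its boundary is uncountable, and that $f^{-1}(\partial f(M))\subset C$. For $p\in\partial f(M)\setminus E$, the set $f^{-1}(p)$ is compact, saturated and transversely discrete. It is thus a finite union of compact leaves.

Cover $C\setminus f^{-1}(E)$ by countably many small foliation boxes, each with analytic transverse coordinates $(x,y)$ and a holomorphic coordinate $\zeta$ near the image of the box, such that
\[
C=\{y=0\},\qquad \zeta\circ f(z,x,0)=x.
\]
In one of these boxes, $f(z,x,0)\in\partial f(M)\setminus E$ for uncountably many $x$. Write $\zeta\circ f=u+ih$. Neither $h$ nor $d_\F f$ vanishes identically in the box. Let $k\geq1$ and $m\geq1$ be their orders of vanishing along $\{y=0\}$.

The leading coefficients of $h$ and $d_\F f$ vanish identically in $z$ only for isolated values of $x$. Among the uncountably many values above, choose one that is not of this kind, and translate it to $0$. Let $L$ be the corresponding compact leaf and $p=f(L)$.

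The function $u+ih$ is defined near all of $L$. By analytic continuation along $L$, in every box centered on $L$ we may take $C=\{y=0\}$, with $u=x$ on $C$, and write $h=y^kh_k$ and $d_\F(u+ih)=y^m\theta$. Here $h_k$ and $\theta$ are analytic, and neither is identically zero on the plaque of $L$.

\paragraph{A normal form.}
On that plaque $h_k$ is pluriharmonic, being a limit of the functions $y^{-k}h$. If it had a zero, it would be positive at some point $z_1$ and negative at some point $z_2$. The maps $(x,y)\mapsto(u+ih)(z_j,x,y)$, $y\geq0$, would then cover an upper and a lower half-neighborhood of $0$. This contradicts $p\in\partial f(M)$. So $h_k$ has no zero on $L$.

Pass if necessary to a double cover of a neighborhood of $L$, so that $C$ is two-sided. The leaf remains compact and K\"ahler. Changing the sign of $\zeta$ if necessary, we have $h=Y^k$, where $Y$ is an analytic defining function of $C$. The map $(u,Y)$ is a submersion having $L$ as a fiber. We may thus identify a neighborhood of $L$ smoothly with the product of $L$ and a disc, in such a way that $(u,Y)$ is the projection to the disc. Denote the coordinates on the disc again by $(x,y)$.

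Near $L$ the foliation is given by equations $dx=\alpha$, $dy=\beta$, where $\alpha$ and $\beta$ are real $1$-forms on $L$ depending smoothly on $(x,y)$. Along the leaves,
\[
d(u+ih)=\alpha+iky^{k-1}\beta=y^m(a+ib),
\]
with $a,b$ smooth families of real $1$-forms on $L$. At $(x,y)=(0,0)$, the form $a+ib$ has type $(1,0)$ and is not identically zero.

\paragraph{The contradiction.}
Integrability of the foliation gives
\[
d_L\alpha+\alpha\wedge\partial_x\alpha+\beta\wedge\partial_y\alpha=0 .
\]
For $x=0$ and $y>0$ we have
\[
\alpha\wedge\partial_x\alpha=O(y^{2m}),\qquad
\beta\wedge\partial_y\alpha=\frac mk\,y^{2m-k}\,b\wedge a+O(y^{2m-k+1}).
\]
Let $\Omega$ be a K\"ahler form on $L$, and $n=\dim_\C L$. Multiply the integrability equation by $\Omega^{n-1}$ and integrate over $L$. The first term disappears by Stokes' theorem. Dividing by $y^{2m-k}$ and letting $y\to0$, we find that $\int_La\wedge b\wedge\Omega^{n-1}=0$ at $(0,0)$. But $2a\wedge b=i(a+ib)\wedge\overline{(a+ib)}$, so this integral is positive.

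\subsection{Theorem \ref{proj}}

Let $f$ be leafwise holomorphic. Suppose first that $\rho(\Gamma)$ has compact closure $G$. Every $\Gamma$-orbit in a $G$-orbit $Gv$ is dense in it. So (\ref{mp}), applied with fiber $Gv$, shows that $f$ is constant on $\tilde S\times Gv$, and $f$ is leafwise constant.

If $f(z,\cdot)$ is constant for every $z$, then $f$ descends to $S$ and is constant. It therefore suffices to prove the following: if $f(z_0,\cdot)$ is non-constant for some $z_0$, then $\rho(\Gamma)$ is relatively compact.

Regard $W=\mathbb F^n$ as a real vector space of dimension $N$, and $f(z,\cdot)$ as a bounded function on $W$, continuous off the origin and homogeneous of degree zero. For $\varphi\in C_c^\infty(W)$ and a non-zero $A\in\mathrm{End}_{\mathbb F}(W)$, set
\[
F_\varphi(z,A)=\int_Wf(z,Av)\,\varphi(v)\,dv .
\]
The kernel of $A$ has measure zero, so $F_\varphi$ is continuous by dominated convergence. It is a leafwise holomorphic function on the foliated bundle with fiber $P(\mathrm{End}_{\mathbb F}W)$, on which $\Gamma$ acts by left multiplication.

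We claim that the vectors $(F_{\partial_1\varphi},\dots,F_{\partial_N\varphi})(z_0,I)$ span $\C^N$. Otherwise $(\partial_a+i\partial_b)f(z_0,\cdot)=0$ as a distribution, for some $a,b\in W$ that are not both zero. If $a$ and $b$ are linearly independent over $\R$, every mollification of $f(z_0,\cdot)$ is bounded and holomorphic on the planes parallel to $a$ and $b$, hence constant on them. Whether or not they are independent, it follows that $f(z_0,\cdot)$ is invariant under translation along some real line $\R e$. For $v\notin\R e$ we then get
\[
f(z_0,v)=f(z_0,v+te)=f(z_0,e+v/t)\longrightarrow f(z_0,e)\qquad(t\to\infty).
\]
So $f(z_0,\cdot)$ is constant. This contradiction proves the claim.

Choose $\varphi_1,\dots,\varphi_N$ such that the leafwise holomorphic function
\[
D=\det\big(F_{\partial_i\varphi_j}\big)_{1\leq i,j\leq N}
\]
is non-zero at $(z_0,I)$. If $Ae=0$ with $e\neq0$, then $F_{\partial_e\varphi}(z,A)=0$ for all $\varphi$. Hence $D$ vanishes on all singular matrices. Let $|D|$ attain its maximum at $(z_1,A_1)$. By (\ref{mp}), the orbit $\rho(\Gamma)A_1$ lies in the set
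\[
\{A: D(z_1,A)=D(z_1,A_1)\},
\]
which is a compact subset of $PGL(n,\mathbb F)$. Therefore $\rho(\Gamma)$ is relatively compact.

\subsection{Theorem \ref{lie}}

Let $f$ be leafwise holomorphic, and let $\mathfrak h$ be the Lie algebra of $H$. Let $\mathcal U$ be the set of functions
\[
u(z,h)=\int_Hf(z,hgv)\,\varphi(g)\,dg,\qquad v\in V,\ \varphi\in C_c^\infty(H),
\]
where $dg$ is a left Haar measure. These functions are bounded, holomorphic in $z$ and smooth in $h$, and they satisfy $u(\gamma z,\gamma h)=u(z,h)$. For $X\in\mathfrak h$, let $\partial_Xu$ and $\bar\partial_Xu$ be the derivatives of $u(z,h\exp tX)$ with respect to $t$ and $\bar t$ at $t=0\in\C$. The set $\mathcal U$ is stable under these operators and under right translations.

\paragraph{An invariant subalgebra.}
Let $\mathfrak k(z)$ be the set of $X\in\mathfrak h$ such that $f(z,\cdot)$ is invariant under $\exp(\C X)$. Suppose that $\partial_Xu(z,e)=0$ for all $u\in\mathcal U$. Applying this to right translates shows that $t\mapsto u(z,\exp tX)$ is antiholomorphic. It is bounded, hence constant. Letting $\varphi$ tend to a point mass, we get $X\in\mathfrak k(z)$. The same argument applies to $\bar\partial_X$.

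Thus $\mathfrak k(z)$ is the common kernel of the linear forms $X\mapsto\partial_Xu(z,e)$, which depend holomorphically on $z$. It is also the common kernel of the linear forms $X\mapsto\overline{\bar\partial_Xu(z,e)}$, which depend antiholomorphically on $z$. Near a point $z_0$ where its dimension is least, $\mathfrak k(z)$ is therefore both a holomorphic and an antiholomorphic map to a Grassmannian. So it equals a fixed subspace $\mathfrak k$ there. By the identity theorem, $\mathfrak k=\bigcap_z\mathfrak k(z)$.

It follows that $\mathfrak k$ is $\Ad(\Gamma)$-invariant. It is a subalgebra, being the largest complex subspace in the Lie algebra of the closed subgroup of $H$ that preserves every $f(z,\cdot)$. Let $\mathfrak n$ be its normalizer in $\mathfrak h$, and let $K\subset N$ be the connected subgroups corresponding to $\mathfrak k\subset\mathfrak n$. Let $B(\gamma)$ be the action of $\Ad(\gamma)$ on $\mathfrak n/\mathfrak k$.

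\paragraph{The group $B(\Gamma)$ is bounded.}
We may assume $\mathfrak n\neq\mathfrak k$. Choose $X_i\in\mathfrak n$ projecting to a basis of $\mathfrak n/\mathfrak k$. Choose $u_j\in\mathcal U$ so that the bounded holomorphic function
\[
D(z)=\det\big(\partial_{X_i}u_j(z,e)\big)
\]
is non-zero at $z_0$. Note that $D(\gamma^{-1}z)=\det(\partial_{X_i}u_j(z,\gamma))$. We claim that
\begin{equation}\label{decay}
D(\gamma^{-1}z)\to0\ \text{ locally uniformly in $z$, as }\ \|B(\gamma)^{-1}\|\to\infty .
\end{equation}
Indeed, there is then a unit vector $X$ in the span of the $X_i$ such that $\Ad(\gamma)X\in Y+\mathfrak k$, with $Y\in\mathfrak n$ small. Since $\mathfrak k$ is an ideal of $\mathfrak n$, we have $\gamma\exp tX\in K\exp(tY)\gamma$. Hence
\[
u_j(z,\gamma\exp tX)=u_j(z,\exp(tY)\gamma).
\]
By compactness of $V$, this is uniformly close to $u_j(z,\gamma)$ for $|t|\leq1$. The second derivatives in $t$ are uniformly bounded, so $\partial_Xu_j(z,\gamma)$ is small for every $j$. This proves (\ref{decay}).

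Since $S$ is K\"ahler, there is a real pluriharmonic function $\ell$ on $\tilde S$ such that
\[
\ell(\gamma^{-1}z)=\ell(z)-\log|\det B(\gamma)|.
\]
By (\ref{decay}), $D\to0$ as $\ell\to+\infty$. Let $b_t$ be Brownian motion on $\tilde S$ for the K\"ahler metric. Suppose that $\ell$ is not constant. Then $\ell(b_t)$ is a martingale whose quadratic variation tends to infinity, by the ergodic theorem on $S$. So it is almost surely unbounded above. The bounded martingale $D(b_t)$ must then converge to $0$, which forces $D\equiv0$. Hence $\ell$ is constant, and $|\det B(\gamma)|=1$ for all $\gamma$.

Let $m=\sup|D|>0$. By cocompactness, Montel's theorem and the maximum principle, there are $\gamma_k\in\Gamma$ such that $|D\circ\gamma_k^{-1}|\to m$ locally uniformly. For each $\gamma$ we then have $|D((\gamma\gamma_k)^{-1}z_0)|\to m$. By (\ref{decay}) and $|\det B|=1$, there is a compact set $\mathcal K\subset GL(\mathfrak n/\mathfrak k)$, independent of $\gamma$, that contains $B(\gamma\gamma_k)$ for all large $k$. It also contains $B(\gamma_k)$ for large $k$. So $B(\Gamma)\subset\mathcal K\mathcal K^{-1}$.

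\paragraph{Invariance under $\Gamma_0=\rho^{-1}(N)$.}
This step adapts the classical argument for central elements; see \cite{lin, lz}. Let $V'$ be the quotient of $V$ defined by the $K$-invariant continuous functions. The normalizer of $K$ acts continuously on $V'$, the group $K$ acts trivially, and $f$ descends to $\tilde S\times V'$.

Let $c\in\Gamma_0$, and write $\rho(c)$ as a product of exponentials of elements of $\mathfrak n$. Since $B(\Gamma)$ is bounded, the conjugates $\gamma c\gamma^{-1}$ lie in the product of $K$ and a compact subset of $N$. So their closure $Q$ in $\mathrm{Homeo}(V')$ is compact. Let $\Gamma$ act on $Q$ by conjugation. Then
\[
\Phi(z,v,q)=f(z,qv)-f(z,v)
\]
is leafwise holomorphic on the bundle with fiber $V'\times Q$.

Let $|\Phi|$ attain its maximum at $(z_1,v_1,q_1)$, and let $\sigma$ be the value of $\Phi$ there. By (\ref{mp}), $\Phi(z_1,\gamma v_1,\gamma q_1\gamma^{-1})=\sigma$ for all $\gamma$. Each power $q_1^j$ is a limit of elements of $\Gamma$, so $\Phi(z_1,q_1^jv_1,q_1)=\sigma$. Summing over $0\leq j<J$ gives
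\[
f(z_1,q_1^Jv_1)-f(z_1,v_1)=J\sigma .
\]
Since $f$ is bounded, $\sigma=0$. Hence $\Phi\equiv0$, and each $f(\cdot,v)$ descends to the Galois covering $\Gamma_0\backslash\tilde S$.

\paragraph{Conclusion.}
Let $\mathbf A$ be the identity component of the Zariski closure of $\Ad\,\rho(\Gamma)$ in $GL(\mathfrak h)$, and let $\Gamma'$ be the finite index subgroup of $\Gamma$ that maps into it. By Chevalley's theorem, a linear Lie algebra and its algebraic hull have the same derived algebra \cite[7.9]{borel}. So the Lie algebra of the connected group $[\mathbf A,\mathbf A]$ lies in $\mathrm{ad}\,\mathfrak h$. It preserves $\mathfrak k$, hence lies in $\mathrm{ad}\,\mathfrak n$.

Therefore $\rho([\Gamma',\Gamma'])$ lies in the product of $N$ and the center of $H$. It follows that $[\Gamma',[\Gamma',\Gamma']]\subset\Gamma_0$, so $\Gamma/\Gamma_0$ is virtually nilpotent. By a theorem of Lin (\cite{lin}; see \cite[Theorem 1.6 and Corollary 1.14]{lz}), every bounded holomorphic function on a connected Galois covering of a compact complex manifold with virtually nilpotent deck group is constant. Thus each $f(\cdot,v)$ is constant, and $\F_\rho$ is holomorphically plain.

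\end{document}
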